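\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{THEO}{Theorem}
\renewcommand{\theTHEO}{\Alph{THEO}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\Conv}{\mathrm{Conv}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\invset}[1]{\mathcal{I}_{#1}^T}
\newcommand{\minvset}[1]{\mathrm{M}_{#1}^T}

\numberwithin{equation}{section}

\title[The inverse P\'olya--Schur problem via Tur\'an's inequality]
{Minimal invariant sets in the inverse P\'olya--Schur problem
via Tur\'an's inequality}
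\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson, Br\"and\'en and Shapiro proved that the minimal invariant sets
of a non-degenerate differential operator shrink, as the degree grows, to the
convex hull of the roots of its leading coefficient. Their proof relies on the
Borcea--Br\"and\'en classification of operators preserving a disk. We give a
short self-contained proof in which this classification is replaced by the
inequality $\Re\frac{1}{1-w}>\frac12$ for $|w|<1$. The argument also gives an
explicit degree bound and the optimal exponent in the rate of convergence.
\end{abstract}

\maketitle

\begin{flushright}\small
\emph{\dots\ it is an error to believe that rigor in the proof is the enemy
of simplicity.}

--- D.~Hilbert, Mathematical Problems
\end{flushright}

\tableofcontents

\section{Introduction}

The theory initiated by G.~P\'olya and I.~Schur \cite{PS} asks which linear
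operators preserve the class of polynomials with all roots in a prescribed set
$S\subseteq\bC$. For circular domains and their boundaries the answer was found
by J.~Borcea and P.~Br\"and\'en \cite{BB}. More recently P.~Alexandersson,
P.~Br\"and\'en and B.~Shapiro \cite{ABS} proposed to fix the operator and let
the set vary.

\begin{problem}[See \cite{ABS}]
Which closed subsets of $\bC$ are preserved, in this sense, by a given linear
operator $T:\bC[x]\to\bC[x]$?
\end{problem}

We keep the terminology of \cite{ABS}. Throughout the paper
\begin{equation}\label{eq:T}
T=\sum_{j=0}^k Q_j(x)\frac{d^j}{dx^j},
\qquad Q_j\in\bC[x],\quad k\ge1,\quad Q_k\not\equiv0 .
\end{equation}

\begin{definition}
The number $\rho=\max_j(\deg Q_j-j)$, where $\deg 0=-\infty$, is the
\emph{Fuchs index} of $T$. The operator is \emph{non-degenerate} when the
maximum is attained at $j=k$, and \emph{degenerate} when it is not. For
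non-constant $Q_k$, the convex hull $\Conv(Q_k)$ of its roots is the
\emph{fundamental polygon} of $T$.
\end{definition}

\begin{definition}
For an integer $n\ge0$, the family $\invset{\ge n}$ consists of the non-empty
closed sets $S\subseteq\bC$ with the following property: whenever
$\deg p\ge n$ and all roots of $p$ lie in $S$, either $T(p)\equiv0$ or all
roots of $T(p)$ lie in $S$.
\end{definition}

Our subject is the following main result of \cite{ABS}. (Statement numbers in
\cite{ABS,Be,Sh} refer to the arXiv versions.)

\begin{THEO}[{See \cite[Thm.~3.14, with Thm.~2.2 and Cor.~3.7]{ABS}}]
\label{th:main}
Let $T$ be non-degenerate and let $Q_k$ be non-constant. Then each family
$\invset{\ge n}$ has a smallest element $\minvset{\ge n}$. These sets are
convex, decrease with $n$, are compact for large $n$, and
\[
\minvset{\infty}:=\lim_{n\to\infty}\minvset{\ge n}=\Conv(Q_k)
\]
in the Hausdorff metric.
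\end{THEO}

The difficulty lies in producing small invariant sets, since $T$ has to be
controlled on \emph{all} polynomials with roots in such a set. In \cite{ABS}
this is done with the symbol theorem for disks from \cite{BB}, which in turn
rests on the Grace--Walsh--Szeg\H{o} coincidence theorem. The symbol
$T((x-y)^n)$ is estimated to show that a given disk is invariant in large
degrees. A second symbol, $T((1+xy)^n)$, is analyzed to obtain a degree bound
uniform in the radius. The sequel \cite{AHS} uses Theorem~\ref{th:main} without
reproving it, and we know of no other proof.

We show that no reduction to symbols is needed. If $p$ has large degree and all
its roots lie in a disk surrounding $\Conv(Q_k)$, then outside this disk the
term $Q_kp^{(k)}$ outweighs the sum of all other terms of $T(p)$. This gives
both statements about disks at once. Apart from elementary calculus and plane
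geometry, the only fact used without proof is the continuity of the roots of a
polynomial.

The ingredients have the following origin. Lemma~\ref{lm:turan} is the
pointwise form of a classical inequality of P.~Tur\'an \cite{Tu}. T.~Bergkvist
\cite[Lemmas~2 and~3]{Be} iterated it to compare the terms of $T(p)$ at the
largest root of an eigenpolynomial $p$, and B.~Shapiro \cite[Lemma~6]{Sh} used
it to localize the roots of Stieltjes polynomials. Our estimate is of the same
kind. What we add is the observation that, applied to arbitrary polynomials and
at every point outside a disk, it proves the invariance of that disk. The test
polynomials $(x-a)^m(x-b)^m$ and the idea of cutting out $\Conv(Q_k)$ by disks
are taken from \cite{ABS}.

\medskip
The text is arranged in the following way. Section~\ref{sec:general} bounds the
invariant sets from below. Sections~\ref{sec:disks} and~\ref{sec:limit} bound
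the minimal ones from above and complete the proof of Theorem~\ref{th:main}.
The rest consists of by-products: the rate of convergence in
Section~\ref{sec:rate}, and a short proof that degenerate operators have no
compact invariant sets in Section~\ref{sec:deg}. Two questions are collected in
Section~\ref{sec:final}.

\section{General properties of invariant sets}\label{sec:general}

In this section $T$ is any operator of the form \eqref{eq:T}. We use the
continuity of roots (Hurwitz's theorem) in the following form. \emph{Let $S$ be
closed, and let polynomials $f_m$ of bounded degree converge coefficientwise to
$f\not\equiv0$. If every non-zero $f_m$ has all its roots in $S$, then so does
$f$.}

\begin{theorem}[{Comp.\ \cite[Thm.~2.2]{ABS}}]\label{th:general}
For every $n\ge0$,
\begin{enumerate}
\item each $S\in\invset{\ge n}$ is convex and contains all roots of $Q_k$;
\item if $Q_k$ is non-constant, then $\invset{\ge n}$ has a smallest element
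$\minvset{\ge n}$, and
$\minvset{\ge n}\supseteq\minvset{\ge n+1}\supseteq\Conv(Q_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (1). Take $a,b\in S$, possibly equal, and set $q=(x-a)(x-b)$. For
$m\ge k\ge j$ we have $(q^m)^{(j)}=q^{m-j}P_j$, where $P_0=1$ and
$P_{j+1}=(m-j)q'P_j+qP_j'$. By induction, $P_j$ is a polynomial in $x$ and $m$
whose leading term in $m$ is $m^j(q')^j$. Hence
\[
F_m:=\frac{T(q^m)}{m^kq^{m-k}}=m^{-k}\sum_{j=0}^kQ_j\,q^{k-j}P_j
\]
are polynomials in $x$ of bounded degree, and they converge coefficientwise to
$Q_k\cdot(2x-a-b)^k$ as $m\to\infty$. For large $m$ the roots of $F_m$ lie in
$S$. Therefore $S$ contains the roots of $Q_k$ and the point $(a+b)/2$. A closed
set containing the midpoint of any two of its points is convex.

\smallskip\noindent
Item (2). The family $\invset{\ge n}$ contains $\bC$. The intersection of all
its members is closed, inherits the invariance property, and contains
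$\Conv(Q_k)\ne\emptyset$ by item~(1). So it is the smallest member.
Monotonicity follows from $\invset{\ge n}\subseteq\invset{\ge n+1}$.
\end{proof}

\section{Non-degenerate operators}\label{sec:nondeg}

The key statement of this section is Theorem~\ref{th:disks}, an explicit form
of \cite[Thm.~3.13]{ABS}.

\subsection{Invariant disks}\label{sec:disks}

Let $D=\{x\in\bC:|x-c|\le R\}$, where $R>0$.

\begin{lemma}[Tur\'an]\label{lm:turan}
If $f$ has degree $m\ge1$ and all its roots lie in $D$, then
\[
0<|f(z)|\le\frac{2|z-c|}{m}\,|f'(z)|\qquad\text{for all } z\notin D .
\]
In particular, all roots of $f'$ lie in $D$.
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_m$ be the roots of $f$, and set $w_i=(r_i-c)/(z-c)$. Since
$|w_i|<1$,
\[
\Re\frac{(z-c)f'(z)}{f(z)}=\sum_{i=1}^m\Re\frac1{1-w_i}
=\sum_{i=1}^m\left(\frac12+\frac{1-|w_i|^2}{2|1-w_i|^2}\right)>\frac m2 .
\qedhere
\]
\end{proof}

\begin{theorem}\label{th:disks}
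Let $T$ be non-degenerate, and let all roots of $Q_k$ lie in the interior of
$D$. Then
\[
A=A(D):=\max_{0\le j<k}\ \sup_{z\notin D}\
|z-c|\left|\frac{Q_j(z)}{Q_k(z)}\right|^{1/(k-j)}
\]
is finite, and $D\in\invset{\ge n}$ for every $n\ge k+4A$.
\end{theorem}

\begin{proof}
The rational function $(z-c)^{k-j}Q_j(z)/Q_k(z)$ has no pole in $|z-c|\ge R$
and, by non-degeneracy, none at infinity. Thus $A<\infty$.

Let $p$ have degree at least $k+4A$ and all roots in $D$, and let $z\notin D$.
Apply Lemma~\ref{lm:turan} in turn to $p,p',\dots,p^{(k-1)}$, each of which has
degree at least $4A+1$. We get $p^{(k)}(z)\ne0$ and, for $0\le j<k$,
\[
|Q_j(z)p^{(j)}(z)|
\le|Q_j(z)|\left(\frac{2|z-c|}{4A+1}\right)^{k-j}|p^{(k)}(z)|
\le\frac{|Q_k(z)p^{(k)}(z)|}{2^{k-j}},
\]
where the last step uses $|z-c|^{k-j}|Q_j(z)|\le A^{k-j}|Q_k(z)|$. Since
$Q_k(z)p^{(k)}(z)\neq0$ and $\frac12+\frac14+\dots+\frac1{2^k}<1$, it follows
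that $T(p)(z)\ne0$.
\end{proof}

Increasing $R$ with $c$ fixed cannot increase $A(D)$, so uniformity in the
radius is automatic.

\begin{corollary}[{Comp.\ \cite[Cor.~3.7]{ABS}}]\label{cor:large}
For non-degenerate $T$ there are $N_0$ and $R_0$ such that
$\{|x|\le R\}\in\invset{\ge N_0}$ for all $R\ge R_0$. \qed
\end{corollary}

\subsection{The limiting minimal set}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $K=\Conv(Q_k)$. By Theorem~\ref{th:general}, the sets $\minvset{\ge n}$
exist, are convex, decrease, and contain $K$. By Theorem~\ref{th:disks}, any
closed disk with $K$ in its interior contains $\minvset{\ge n}$ for all large
$n$. Thus these sets are eventually compact and, being nested, converge to their
intersection. It remains to see that each $z\notin K$ lies outside some such
disk.

Let $L$ be the diameter of $K$ and $d$ the distance from $z$ to $K$. To describe
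the disk, choose Cartesian coordinates in which the point of $K$ nearest to $z$
is $0$ and $z=d$. Every $x\in K$ then satisfies $\Re x\le0$ and $|x|\le L$. For
$t=2L^2/d$ this gives
\begin{equation}\label{eq:sep}
|x+t|^2\le t^2+L^2\le(t+d/4)^2 .
\end{equation}
So the disk $D_z=\{x:|x+t|\le t+d/2\}$ has $K$ in its interior and does not
contain $z$.
\end{proof}

\begin{remark}
The proof covers the cases when $K$ is a segment or a point. The assumption
that $Q_k$ is non-constant excludes only the constant multiples of
$\frac{d^k}{dx^k}$. For these every one-point set is invariant, so there is no
smallest invariant set.
\end{remark}

\subsection{Rate of convergence}\label{sec:rate}

Keeping track of $A(D_z)$ makes the above proof quantitative. Denote by $d_n$
the Hausdorff distance between $\minvset{\ge n}$ and $K=\Conv(Q_k)$.

\begin{proposition}\label{pr:rate}
Under the assumptions of Theorem~\ref{th:main}, $d_n=O(n^{-1/(\mu+1)})$, where
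$\mu$ is the largest multiplicity of a root of $Q_k$.
\end{proposition}

\begin{proof}
All implied constants depend only on $T$. By Theorem~\ref{th:main} we may assume
that $n>k$ and that $d=d_n$ satisfies $0<d\le1$. Pick $z\in\minvset{\ge n}$ at
distance $d$ from $K$. The disk $D_z$ misses $z$, so it does not belong to
$\invset{\ge n}$, and Theorem~\ref{th:disks} gives $n-k<4A(D_z)$. It is
therefore enough to show that $A(D_z)=O(d^{-\mu-1})$.

Let $\delta(w)$ be the distance from $w$ to the nearest root of $Q_k$. For $j<k$
the function
\[
h_j(w)=\delta(w)\,|Q_j(w)/Q_k(w)|^{1/(k-j)}
\]
is bounded where $\delta\ge1$, by non-degeneracy. It is $O(\delta^{1-\mu})$
where $0<\delta\le1$, because the poles of $Q_j/Q_k$ have order at most $\mu$.
Now let $w\notin D_z$, and let $c$ be the center of $D_z$. By \eqref{eq:sep},
$\delta(w)\ge d/4$ and $|w-c|\le\delta(w)+t+d/4$. Hence
\[
h_j(w)=O(d^{1-\mu}),\qquad
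\frac{|w-c|}{\delta(w)}\le2+\frac{8L^2}{d^2}=O(d^{-2}).
\]
The product of these two bounds is the required estimate.
\end{proof}

\begin{example}\label{ex:sharp}
The exponent cannot be improved for any $\mu\ge1$. The operator
$T=x^\mu(x^2-1)\frac{d}{dx}-i^{\mu+1}$ is non-degenerate, its fundamental
polygon is $[-1,1]$, and
\[
T\big((x^2-1)^n\big)=(x^2-1)^n\big(2n\,x^{\mu+1}-i^{\mu+1}\big).
\]
Thus for $n\ge1$ the set $\minvset{\ge n}$ contains $i\,(2n)^{-1/(\mu+1)}$, and
$d_n\ge(2n)^{-1/(\mu+1)}$.
\end{example}

\section{Degenerate operators}\label{sec:deg}

Together with Corollary~\ref{cor:large}, the next statement shows that
$\invset{\ge n}$ has a compact member for some $n$ exactly when $T$ is
non-degenerate. In \cite{ABS} its first item is deduced from Bergkvist's theorem
\cite[Thm.~1]{Be} on the roots of eigenpolynomials, with three cases according
to the sign of $\rho$. A comparison of degrees suffices; it is a crude form of
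the root asymptotics studied in \cite[\S\S5--6]{ABS}. For completeness we
include the second item, with the argument of \cite[Rem.~3.8]{ABS}.

\begin{proposition}[{Comp.\ \cite[Prop.~4.3 and Thm.~2.2(2)]{ABS}}]
Let $S\in\invset{\ge n}$.
\begin{enumerate}
\item If $T$ is degenerate, then $S$ is unbounded.
\item If $S$ is unbounded, then $S\in\invset{\ge0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1). Fix $a\in S$ and write $(m)_j=m(m-1)\cdots(m-j+1)$. The polynomials
\[
G_m:=\frac{T((x-a)^m)}{m^k(x-a)^{m-k}}
=\sum_{j=0}^k\frac{(m)_j}{m^k}\,Q_j(x)(x-a)^{k-j}
\]
have degree at most $\rho+k$, converge to $Q_k$, and have all roots in $S$ for
large $m$. The coefficient of $x^{\rho+k}$ in $G_m$ is
$c_m=m^{-k}\sum_{j\in J}a_j(m)_j$, where $J=\{j:\deg Q_j-j=\rho\}$ and $a_j$ is
the leading coefficient of $Q_j$. Since $J\ne\emptyset$ and $k\notin J$, we have
$c_m\ne0$ for large $m$ and $c_m\to0$. If $S$ were bounded, the monic
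polynomials $G_m/c_m$ would have bounded coefficients. Then $G_m\to0$, which
contradicts $Q_k\not\equiv0$.

\smallskip\noindent
Item (2). Let $p$ have all roots in $S$, with $T(p)\not\equiv0$. Choose non-zero
points $w_m\in S$ tending to infinity. The polynomials $p_m=(1-x/w_m)^np$ have
degree $n+\deg p$ and all roots in $S$, and $T(p_m)\to T(p)$. By the continuity
of roots, all roots of $T(p)$ lie in $S$.
\end{proof}

\section{Some open problems}\label{sec:final}

\noindent\textbf{1.}
In Example~\ref{ex:sharp} the slow convergence is caused by a root of $Q_k$
lying inside a side of the fundamental polygon. Is $d_n=O(1/n)$ when all roots
of $Q_k$ on the boundary of the polygon are simple and are vertices?

\medskip\noindent\textbf{2.}
Theorem~\ref{th:disks} encloses $\minvset{\ge n}$ in the intersection of those
disks $D$ surrounding $\Conv(Q_k)$ for which $k+4A(D)\le n$. How close is this
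explicit set to $\minvset{\ge n}$? An exact description of the boundary of
$\minvset{\ge n}$, asked for in \cite[\S8]{ABS}, does not follow from our
method.

\begin{thebibliography}{AHS}

\bibitem[ABS]{ABS}
P.~Alexandersson, P.~Br\"and\'en and B.~Shapiro,
\emph{An inverse problem in P\'olya--Schur theory. I. Non-degenerate and
degenerate operators},
Rev. Mat. Iberoam. \textbf{41} (2025), no.~5, 1863--1896; arXiv:2404.14365.

\bibitem[AHS]{AHS}
P.~Alexandersson, N.~Hemmingsson and B.~Shapiro,
\emph{An inverse problem in P\'olya--Schur theory. II. Exactly solvable
operators and complex dynamics}, arXiv:2412.01643.

\bibitem[Be]{Be}
T.~Bergkvist,
\emph{On asymptotics of polynomial eigenfunctions for exactly solvable
differential operators},
J. Approx. Theory \textbf{149} (2007), 151--187; arXiv:math/0701143.

\bibitem[BB]{BB}
J.~Borcea and P.~Br\"and\'en,
\emph{P\'olya--Schur master theorems for circular domains and their
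boundaries},
Ann. of Math. (2) \textbf{170} (2009), no.~1, 465--492.

\bibitem[PS]{PS}
G.~P\'olya and I.~Schur,
\emph{\"Uber zwei Arten von Faktorenfolgen in der Theorie der algebraischen
Gleichungen},
J. Reine Angew. Math. \textbf{144} (1914), 89--113.

\bibitem[Sh]{Sh}
B.~Shapiro,
\emph{Algebro-geometric aspects of Heine--Stieltjes theory},
J. London Math. Soc. (2) \textbf{83} (2011), 36--56; arXiv:0812.4193.

\bibitem[Tu]{Tu}
P.~Tur\'an,
\emph{\"Uber die Ableitung von Polynomen},
Compositio Math. \textbf{7} (1940), 89--95.

\end{thebibliography}

\end{document}
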